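\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\cycl{\mathbf c}
\def\decy{\mathbf d}
\def\bD{\mathbf D}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[The cycling bound]
{A short proof of the cycling bound for a braid conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Birman, Ko and Lee \cite{BKL2001} proved that if conjugation
can raise the infimum (resp.\ lower the supremum) of an $n$-braid, then
$n(n-1)/2-1$ cyclings (resp.\ decyclings) will do so in the Artin
presentation, and $n-2$ will do so in the band presentation. This note
derives the same bounds from one short lemma on greatest common
divisors. The lemma is proved by induction on the conjugating braid, one
letter at a time. No shortest conjugator is chosen, and it is not
necessary to know beforehand that cycling eventually succeeds.
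\end{abstract}

\maketitle

\section{{\bf Introduction}}

The classical algorithms for conjugacy in the braid group $B_n$ begin by
settling the following question:

\begin{quote}
Given a braid $W$, does some conjugate of $W$ have a larger infimum, or a
smaller supremum, than $W$ itself?
\end{quote}
The two integers in the question are read from a normal form which goes
back to Garside \cite{Garside} and was refined by Thurston
\cite{Thurston1992} and by Elrifai and Morton \cite{EM1994}. These
authors use Artin's presentation, also called the \emph{old} one:

\begin{quote}
$\begin{array}{ll}
\mbox{generators:}& \sigma_1,\ldots,\sigma_{n-1} \\
\mbox{relations:} & \sigma_i\sigma_j=\sigma_j\sigma_i,\quad |i-j| > 1\\
& \sigma_i\sigma_j\sigma_i = \sigma_j\sigma_i\sigma_j,\quad |i-j|=1.
\end{array}$
\end{quote}
Birman, Ko and Lee \cite{BKL1998} built the corresponding theory for the
band presentation, or \emph{new} one:

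\begin{quote}
$\begin{array}{ll}
\mbox{generators:}& a_{ts},\quad n\ge t>s\ge 1 \\
\mbox{relations:} & a_{ts}a_{rq}=a_{rq}a_{ts},\quad
   (t-r)(t-q)(s-r)(s-q)>0\\
 & a_{ts}a_{sr}=a_{tr}a_{ts}=a_{sr}a_{tr},\quad t>s>r.
\end{array}$
\end{quote}

It was shown in \cite{EM1994,BKL1998} that, when a better conjugate
exists, one is eventually reached by repeating an operation called
\emph{cycling} (for the infimum) or \emph{decycling} (for the supremum).
The main theorem of \cite{BKL2001} says that the number of repetitions is
less than the length of the fundamental braid. Its proof starts from the
qualitative result and then, in seven lemmas, analyzes the normal form of
a shortest positive conjugator. Later Franco and Gonz\'alez-Meneses
\cite{FG} studied greatest common divisors of conjugators, and Gebhardt
\cite{Gebhardt} introduced a \emph{transport} of conjugators along
cycling which preserves these divisors. Zheng \cite{Zheng} generalized
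and simplified the transport, and returned to the bound of
\cite{BKL2001} as one of his applications. His paper is the closest
predecessor of this one. There is also a version of the bound for tuples
of braids, due to Kalka, Tsaban and Vinokur \cite{KTV}.

The purpose of this note is to give a proof which needs only the basic
properties of the normal form and of greatest common divisors. Its point
is that the bound passes from a conjugator $X$ to its neighbor $Xa^{-1}$,
for any generator $a$, \emph{with no loss}. The bound is trivial at a
conjugator which already improves the braid, and so it holds everywhere.

The background and the statements are collected in
\S\ref{sec:statement}, and the proofs are in \S\ref{sec:proof}. In
\S\ref{sec:compare} I say what is borrowed from the earlier proofs and
what has been dispensed with. A remark on sharpness follows in
\S\ref{sec:sharp}.

\section{{\bf Statement of Results}}
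\label{sec:statement}

Fix either presentation, and write $W^X=X^{-1}WX$. The following facts
are standard and belong to the solution of the word problem. See
\cite{Garside,Thurston1992,EM1994} for the old presentation,
\cite{BKL1998} for the new one, and \cite[\S2.1]{GG} or
\cite[\S2]{Zheng} for summaries in the form used here. No theorem about
conjugacy will be assumed.

\smallskip

\begin{enumerate}

\item[2.1] A braid is \emph{positive} if it is a product of generators,
the empty product $e$ included. Write $X\le Y$ if $X^{-1}Y$ is positive.
The relations preserve length, so every braid $X$ has a well-defined
exponent sum $|X|$. If $X<Y$ then $|X|<|Y|$.

\smallskip

\item[2.2] The \emph{fundamental braid} $\bD$ is
$$(\sigma_1\cdots\sigma_{n-1})\cdots(\sigma_1\sigma_2)\sigma_1
\qquad\mbox{or}\qquad a_{n(n-1)}\cdots a_{32}a_{21},$$
so that $|\bD|$ is $n(n-1)/2$ or $n-1$. The automorphism
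$\tau(X)=\bD^{-1}X\bD$ permutes the generators. For every generator $a$
the braid $\bD a^{-1}$ is positive, that is, $\bD^{-1}\le a^{-1}$.

\smallskip

\item[2.3] Any two braids $X,Y$ have a greatest lower bound $X\wedge Y$
for $\le$, their \emph{greatest common divisor}. For $V\in B_n$ and
$r\in\mathbb Z$, the bijection $X\mapsto VX\bD^r$ and its inverse
preserve $\le$, by 2.2. Hence
\begin{equation}\label{eq:meet}
V(X\wedge Y)\bD^r=VX\bD^r\wedge VY\bD^r .
\end{equation}

\smallskip

\item[2.4] The \emph{infimum} $\inf(W)$ is the largest $u$ with
$\bD^u\le W$, and the \emph{supremum} $\sup(W)$ is the smallest $s$ with
$W\le\bD^s$. The left-greedy \emph{normal form} is
$W=\bD^uA_1\cdots A_k$, where $k=s-u$ and the factors $e<A_j<\bD$ are
determined by
$$\bD^uA_1\cdots A_j=W\wedge\bD^{u+j}.$$

\smallskip

\item[2.5] The \emph{cycling} and \emph{decycling} of $W$ are
$$\cycl(W)=\bD^uA_2\cdots A_k\tau^{-u}(A_1),\qquad
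  \decy(W)=\bD^u\tau^u(A_k)A_1\cdots A_{k-1},$$
with $\cycl(W)=\decy(W)=W$ if $k=0$. Both lie between $\bD^u$ and
$\bD^s$, so neither operation lowers inf or raises sup. They are the
conjugates of $W$ by $\tau^{-u}(A_1)=(W\wedge\bD^{u+1})\bD^{-u}$ and by
$A_k^{-1}=W^{-1}(W\wedge\bD^{s-1})$. Thus, by (\ref{eq:meet}),
\begin{equation}\label{eq:cd}
\cycl(W)=W^{\,\bD\,\wedge\, W\bD^{-u}},\qquad
\decy(W)=W^{\,e\,\wedge\, W^{-1}\bD^{s-1}}.
\end{equation}
These formulas also hold when $k=0$.
\end{enumerate}

\smallskip

The result to be proved is Theorem 1 of \cite{BKL2001}.

\begin{thm}[Birman--Ko--Lee]
\label{thm:main}
Let $W\in B_n$ and $N=|\bD|-1$. If some conjugate of $W$ has a larger
infimum than $W$, then $\inf(\cycl^N(W))>\inf(W)$. If some conjugate of
$W$ has a smaller supremum than $W$, then $\sup(\decy^N(W))<\sup(W)$.
\end{thm}

The argument also supplies a conjugator in closed form.

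\begin{cor}
\label{cor:formula}
If some conjugate of $W$ has infimum at least $q$, then $\inf(W^X)\ge q$
for
$$X=e\wedge W\bD^{-q}\wedge W^2\bD^{-2q}\wedge\cdots\wedge
W^N\bD^{-Nq}.$$
\end{cor}

\section{{\bf Proof of Theorem \ref{thm:main} and Corollary
\ref{cor:formula}}}
\label{sec:proof}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
We follow the conjugators instead of the conjugates. Given $V\in B_n$ and
$r\in\mathbb Z$, define $T\colon B_n\to B_n$ by
\begin{equation}\label{eq:T}
T(X)=X\wedge VX\bD^r=X\,(e\wedge V^X\bD^r).
\end{equation}
One choice of $(V,r)$ will give cycling and another will give decycling.
By (\ref{eq:meet}),
$$T(X)\le X,\qquad T(X\wedge Y)=T(X)\wedge T(Y),\qquad
T(X\bD^j)=T(X)\bD^j.$$
In particular $T$ preserves $\le$. Call $X$ \emph{fixed} if $T(X)=X$, or
equivalently if $e\le V^X\bD^r$. If $X$ is fixed, so is every $X\bD^j$.

\begin{lemm}
\label{lemm:fixed}
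If some braid is fixed, then $T^N(X)$ is fixed for every $X\in B_n$.
\end{lemm}

\begin{proof}
Let $S$ be the set of braids $X$ for which $T^N(X)$ is fixed.

\smallskip

(i) \emph{If $F$ is fixed and $F\bD^{-1}\le Y\le F$, then $Y\in S$.}
Otherwise none of $Y,T(Y),\dots,T^N(Y)$ is fixed. Since $F$ and
$F\bD^{-1}$ are fixed, we get
$$F>Y>T(Y)>\cdots>T^{N+1}(Y)\ge F\bD^{-1}.$$
This chain has $N+2=|\bD|+1$ strict inequalities, while the exponent sums
of its ends differ by only $|\bD|$. That contradicts 2.1.

\smallskip

(ii) \emph{If $X\in S$ and $a$ is a generator, then $Y=Xa^{-1}\in S$.}
The braid $F=T^N(X)$ is fixed, so $T^N(X)=T^N(F)$. As $Y\le X$ and $T^N$
preserves $\wedge$,
$$T^N(Y)=T^N(Y\wedge X)=T^N(Y\wedge F).$$
From $F\le X$ and 2.2 we have $F\bD^{-1}\le X\bD^{-1}\le Y$. Hence
$F\bD^{-1}\le Y\wedge F\le F$, and $T^N(Y\wedge F)$ is fixed by (i).

\smallskip

So the nonempty set $S$ is closed under right multiplication by inverses
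of generators. It is also closed under right multiplication by powers of
$\bD$. Every braid is a product of such elements, as one sees from the
normal form of its inverse. Therefore $S=B_n$.
\end{proof}

For cycling, let $u=\inf(W)$ and take $(V,r)=(W,-u-1)$. Then $X$ is fixed
exactly when $\inf(W^X)>u$, so some braid is fixed by hypothesis. Put
$X_i=T^i(\bD^i)$. Then $X_0=e$, and (\ref{eq:T}) gives
$$X_{i+1}=T(X_i)\bD=X_i\,(\bD\wedge W^{X_i}\bD^{-u}).$$
If the assertion failed, $\cycl^i(W)$ would have infimum $u$ for all
$i\le N$, and (\ref{eq:cd}) would give $W^{X_i}=\cycl^i(W)$ for these
$i$, by induction. But $X_N$ is fixed by Lemma \ref{lemm:fixed}, so
$\inf(W^{X_N})>u$, a contradiction.

For decycling, let $s=\sup(W)$ and take $(V,r)=(W^{-1},s-1)$. Then $X$ is
fixed exactly when $\sup(W^X)<s$, so again some braid is fixed. Put
$X_i=T^i(e)$, so that
$$X_{i+1}=X_i\,\bigl(e\wedge (W^{X_i})^{-1}\bD^{s-1}\bigr).$$
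If the assertion failed, $\decy^i(W)$ would have supremum $s$ for all
$i\le N$, and (\ref{eq:cd}) would give $W^{X_i}=\decy^i(W)$ for these
$i$. But $X_N$ is fixed, so $\sup(W^{X_N})<s$, a contradiction. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor:formula}:}
Take $(V,r)=(W,-q)$, so that $Y$ is fixed exactly when $\inf(W^Y)\ge q$.
By (\ref{eq:meet}) and induction,
$T^m(e)=\bigwedge_{i=0}^mW^i\bD^{-iq}$. So $X=T^N(e)$, which is fixed by
Lemma \ref{lemm:fixed}. \qed

\section{{\bf What has been simplified?}}
\label{sec:compare}

Two ingredients are borrowed. The idea of obtaining the bound from a
strict chain in an interval of length $|\bD|$, as in step (i), is that of
Birman, Ko and Lee. The map $T$ is, up to normalization and choice of
base point, a special case of Zheng's form of Gebhardt's transport. That
it preserves $\wedge$, is decreasing, and has the stated fixed points is
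in \cite[Lemmas 4.1 and 4.3]{Zheng}; here these properties are read off
from (\ref{eq:T}). The step which I have not seen elsewhere is (ii). It
reduces the theorem to conjugators lying between two fixed braids
$F\bD^{-1}$ and $F$, where the chain is simply the orbit.

In \cite{BKL2001} the chain has to be manufactured. One knows from
\cite{EM1994,BKL1998} that cycling succeeds after some finite time. One
identifies a shortest positive conjugator with a product of complements
of the cycled factors, and takes the heads of its partial products. The
main difficulty is to show that these heads are distinct, and this is
done by inverting a normal form and following the infimum through it
factor by factor. None of these steps occurs in \S\ref{sec:proof}. The
chain in (i) is strict because an orbit which pauses once has stopped for
good.

The framework of \cite[\S\S3--4]{Zheng} uses a transport map for each
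base point. There the eventual success of cycling is a separate theorem,
proved by way of recurrent orbits, a finiteness argument and an
injectivity property of the transport
\cite[Theorem 3.2 and Proposition 4.4]{Zheng}, and the bound is taken up
afterwards. Here one map is iterated, and a single induction gives
success and the bound together, for both cycling and decycling. This
comparison concerns Zheng's framework; I have not compared his closing
deduction of the bound with \S\ref{sec:proof} line by line.

The exponent sum served only to bound the length of a strict chain from
$F\bD^{-1}$ to $F$. So the proof applies in any Garside group, with
$|\bD|$ replaced by the greatest length of a strict chain from $e$ to
$\bD$. That the theorem holds in this generality is noted in
\cite{Zheng}.

Corollary \ref{cor:formula} also has relatives. Iterated cycling is
related to the powers of a braid in \cite{BGG}. In linear algebra, if an
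operator $\Phi$ on $\mathbb Q_p^h$ maps some lattice into itself, then it
does the same to $M+\Phi M+\cdots+\Phi^{h-1}M$ for every lattice $M$. See
Zink \cite{Zink} for a semilinear version, also proved by counting along
a chain.

\section{{\bf Can the bound be lowered?}}
\label{sec:sharp}

For the new presentation it cannot: there are braids which need $n-2$
cyclings \cite[\S4]{BKL2001}. For the old presentation the examples given
there need a number of cyclings linear in $n$, whereas the bound is
quadratic. This note does not narrow that gap. However, the value of $N$
enters the proof only in step (i). Any smaller $N$ for which (i) holds,
for all $V$ and $r$, is therefore a valid bound in Theorem
\ref{thm:main}.

\end{document}
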